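\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hfkhat}{\widehat{\mathit{HFK}}}
\newcommand{\hfhat}{\widehat{\mathit{HF}}}
\newcommand{\hfp}{\mathit{HF}^+}
\newcommand{\hfs}{\mathit{HF}^{\mathrm{symp}}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\tr}{tr}

\title{Fibered knots and their traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baldwin and Sivek proved that every L-space knot is determined by its $0$-trace. They asked whether the same holds for every fibered knot whose next-to-top knot Floer homology has rank one. We show that it does not, even for hyperbolic knots, and that the missing hypothesis is strong quasipositivity. For any strongly quasipositive fibered knot of genus at least three, we prove that the next-to-top rank bounds the number of knots with the same $0$-trace. We deduce that the $0$-trace detects every positive braid knot and every connected sum of L-space knots. We also prove that each negative trace detects every satellite L-space knot, and hence every algebraic knot.
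\end{abstract}

\maketitle

\section{Introduction}

The \emph{$n$-trace} of a knot $K\subset S^3$ is the smooth oriented $4$-manifold $X_n(K)$ consisting of $B^4$ and a single $2$-handle, attached along $K$ with framing $n$. It \emph{detects} $K$ if no other knot $J$ satisfies $X_n(J)\cong X_n(K)$. This paper concerns the problem, posed by Baldwin and Sivek \cite{BS}, of deciding when this happens.

Detection can fail badly. Infinitely many knots can have the same $0$-trace \cite{AJOT}, and some knots are detected by none of their traces \cite{BKM}; see also \cite{KS}. In the other direction, the boundary $S^3_0(K)$ already determines the unknot, the trefoils and the figure eight \cite{Gabai}, as well as Whitehead doubles \cite{MS}. In higher genus, Baldwin and Sivek showed that $X_0(K)$ detects $K$ whenever $K$ is an L-space knot.

Their proof turns on the number
\[ r(K)=\dim \hfkhat(K,g(K)-1). \]
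They call a nontrivial fibered knot \emph{ffpf} if $r(K)=1$, because the monodromy of such a knot is freely isotopic to a map without fixed points \cite{Ni-fixed}. Nontrivial L-space knots are ffpf, and distinct ffpf knots have distinct $0$-surgeries \cite[Theorem~2.10]{BS}. This led them to ask whether the $0$-trace detects every ffpf knot \cite[Question~1.8]{BS}. Our first result answers this question in the negative.

\begin{theorem}\label{thm:counter}
\leavevmode
\begin{enumerate}
\item For each $g\geq 4$, some ffpf knot of genus $g$ is detected by none of its traces.
\item For each $k\geq 1$, some ffpf knot has the same $0$-trace as at least $k$ other knots.
\item Infinitely many hyperbolic ffpf knots are not detected by their $0$-traces.
\end{enumerate}
\end{theorem}

Our second result shows that $r(K)$ does control the $0$-trace, whatever its value, as soon as $K$ is strongly quasipositive. Let $p(J)$ denote the number of prime summands of a knot $J$.

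\begin{theorem}\label{thm:bound}
Let $K$ be a strongly quasipositive fibered knot of genus at least $3$. Then
\[ \sum_{J\,:\,X_0(J)\cong X_0(K)} p(J)\ \leq\ r(K). \]
In particular, at most $r(K)$ knots, counting $K$ itself, have $0$-trace $X_0(K)$.
\end{theorem}

When $r(K)=p(K)$, the sum has room only for $K$. Together with a separate argument in low genus, this gives the following.

\begin{corollary}\label{cor:detect}
The $0$-trace detects every connected sum of strongly quasipositive ffpf knots. In particular, it detects every positive braid knot and every connected sum of L-space knots.
\end{corollary}

Both theorems come from one picture. A fibered $0$-surgery is the mapping torus of a homeomorphism $\hat h$ of a closed surface, and each knot $J$ with that surgery singles out a Nielsen class of $\hat h$. The trace remembers strong quasipositivity, by work of Hayden--Mark--Piccirillo \cite{HMP}. We show that when $J$ is strongly quasipositive, its class contributes at least $p(J)$ to the dimension of the symplectic Floer homology of $\hat h$. The total dimension is $r(K)$, and Theorem~\ref{thm:bound} follows. This is a quantitative form of the unique fixed point argument of \cite{BS}. Without positivity, the class of $J$ can be invisible to Floer homology, and Theorem~\ref{thm:counter} comes from explicit maps for which this happens.

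\subsection{Nonzero traces}
Positive torus knots are detected by all of their negative traces \cite[Theorem~1.5]{BS}. We prove the same for all satellite L-space knots, with no restriction on the pattern or the companion. Combined with \cite{BS}, the result reads as follows.

\begin{theorem}\label{thm:negative}
If $K$ is a non-hyperbolic L-space knot, then $X_n(K)$ detects $K$ for every $n\leq 0$.
\end{theorem}

This applies, for instance, to every algebraic knot. A negative surgery does not fiber over the circle, so the argument for $n=0$ is unavailable. We show instead that the JSJ piece containing the dual knot fibers. When this piece is hyperbolic, the dual knot is the unique orbit of least period of its monodromy.

\subsection{Questions}
We do not settle \cite[Question~1.7]{BS}, which asks whether every L-space knot is determined by its $0$-surgery alone; we need the trace in Lemma~\ref{lem:sqp}. Our proof of Theorem~\ref{thm:negative} relies on an essential torus, so it leaves the following case untouched.

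\begin{question}
Does every negative trace detect every hyperbolic L-space knot?
\end{question}

The finiteness in Theorem~\ref{thm:bound} also makes sense for knots which are not fibered.

\begin{question}
Can a strongly quasipositive knot have the same $0$-trace as infinitely many knots?
\end{question}

\subsection{Conventions}
Floer homology has coefficients in $\F=\Z/2\Z$, and $\cong$ between manifolds means an orientation-preserving diffeomorphism. Knots are compared as unoriented knots, and $U$ is the unknot. An L-space knot is one with a positive L-space surgery. We write $T_c$ for the right-handed Dehn twist along a curve or multicurve $c$.

\subsection{Organization}
Theorem~\ref{thm:bound} and Corollary~\ref{cor:detect} are proved in \S\ref{sec:bound}. The examples of Theorem~\ref{thm:counter} are built in \S\ref{sec:examples}, and Theorem~\ref{thm:negative} is proved in \S\ref{sec:negative}.

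\section{Zero-traces and strongly quasipositive fibered knots}\label{sec:bound}

In this section we prove Theorem~\ref{thm:bound}, by computing the symplectic Floer homology of a closed monodromy first in total and then one Nielsen class at a time.

Let $K$ be a nontrivial fibered knot with fiber $\Sigma$ and monodromy $h$. Capping off $\Sigma$ with a disk gives the \emph{closed monodromy} $\hat h\colon\hat\Sigma\to\hat\Sigma$, whose mapping torus is $S^3_0(K)$. We call $K$ right-veering or left-veering if $h$ or $h^{-1}$, respectively, is right-veering in the sense of \cite{HKM}, and \emph{veering} in either case. The two cases are exclusive, since $h$ is not the identity.

The following conditions on $K$ are equivalent \cite{Hedden}: it is strongly quasipositive; it satisfies $\tau(K)=g(K)$; its open book supports the tight contact structure on $S^3$. They hold for L-space knots, they pass to connected summands, and they imply that $K$ is right-veering \cite{HKM}.

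The \emph{outermost component} of $h$ is the component of its Nielsen--Thurston form containing $\partial\Sigma$. If it is pseudo-Anosov, then $K$ is right-veering exactly when the fractional Dehn twist coefficient $c(h)$ is positive \cite{HKM}. If it is periodic and $c(h)=0$, then $K$ is composite. In all cases $|c(h)|<1$; see \cite[Propositions~2.2 and~2.3]{BS} and the proof of the latter. Thus
\begin{equation}\label{eq:fdtc}
0<c(h)<1 \quad\text{if $K$ is prime and right-veering.}
\end{equation}

\subsection{Floer homology of the closed monodromy}

The next lemma is a variant of computations in \cite{BHS,BNS}.

\begin{lemma}\label{lem:dimension}
If $K$ is a fibered knot of genus $g\geq 3$, then
\[ \dim\hfs(\hat h)=\begin{cases} r(K) & \text{if $K$ is veering,}\\ r(K)-2 & \text{otherwise.}\end{cases} \]
\end{lemma}

\begin{proof}
By \cite{LT,KLT}, as explained in \cite{BHS}, the left side equals $\dim\hfp(S^3_0(K),\mathfrak{s}_{g-2})$. This group is the homology of the mapping cone of
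\[ v^++h^+\colon A^+_{g-2}\to B^+ \]
in the notation of \cite{OS-integer}. On homology $v^+$ is surjective, so it has a homogeneous $\F$-linear right inverse $\rho$. Since $g-2>0$, the map $h^+\rho$ lowers degree, and so $(v^++h^+)\rho$ is invertible. The cones of $v^++h^+$ and of $v^+$ therefore have homology of the same dimension, namely that of $C\{i<0,\ j\geq g-2\}$.

In a reduced model for $C=\mathit{CFK}^\infty(K)$, this last complex has the form
\[ \hfkhat(K,g)\longrightarrow\hfkhat(K,g-1)\longrightarrow\hfkhat(K,g), \]
where the first map counts vertical arrows of length one and the second counts horizontal arrows of length one. The outer terms are one-dimensional. By the main theorem of \cite{BNS}, the first map vanishes if and only if $K$ is right-veering. The same theorem for the mirror of $K$ says that the second vanishes if and only if $K$ is left-veering. So exactly one of the maps is nonzero when $K$ is veering, and both are nonzero otherwise.
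\end{proof}

\begin{lemma}\label{lem:sqp}
Let $K$ be a strongly quasipositive fibered knot of genus $g\geq 1$. If $X_0(J)\cong X_0(K)$, then $J$ is also a strongly quasipositive fibered knot of genus $g$.
\end{lemma}

\begin{proof}
The $0$-surgery determines genus and fiberedness \cite{Gabai}. The $0$-trace determines the invariant $\nu$ \cite[Theorem~1.4]{HMP}, so $\nu(J)=\nu(K)=g$.

Suppose that $\tau(J)<g$, and let $C$ be a reduced model for $\mathit{CFK}^\infty(J)$. The generator of $\hfhat(S^3)$ is represented by a cycle in $C\{i=0,\ j\leq g-1\}$, which we can lift to a cycle in $C\{i\leq 0\}$. The new terms have $i<0$, and hence $j\leq g-1$. The lift thus defines a cycle in $\hat A_{g-1}$ which maps to the generator of $\hfhat(S^3)$. This gives $\nu(J)\leq g-1$, a contradiction.
\end{proof}

\subsection{The Nielsen class of a knot}

Suppose that $\hat\Sigma$ has genus at least $2$. A \emph{Nielsen class} of $\hat h$ is a lift of $\hat h$ to the universal cover, up to conjugation by deck transformations. The set of Nielsen classes and their fixed point indices are isotopy invariants, as is the splitting
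\[ \hfs(\hat h)=\bigoplus_{\nn}\hfs(\hat h,\nn). \]
The Euler characteristic of each summand is, up to sign, the index of $\nn$; see \cite{CC}.

The closed monodromy $\hat h_J$ of a fibered knot $J$ has a preferred class $\nn_J$, given by a lift which fixes a preimage of the center of the capping disk. This lift induces an automorphism of $\pi_1(\hat\Sigma)$, which determines the monodromy on the punctured fiber and hence the complement of $J$. By \cite{GL}, the conjugacy class of the pair $(\hat h_J,\nn_J)$ therefore determines $J$.

\begin{proposition}\label{prop:weight}
Let $J$ be a strongly quasipositive fibered knot of genus at least $2$. Then
\[ \dim\hfs(\hat h_J,\nn_J)\geq p(J). \]
If $J$ is prime, then $\nn_J$ has index $1$.
\end{proposition}

\begin{proof}
Suppose first that $J$ is prime, so that \eqref{eq:fdtc} holds. Let $\hat\Sigma_0$ be the outermost component with the capping disk attached, and let $x$ be the center of that disk. We claim that a lift fixing a preimage of $x$ has a periodic orbit of period greater than one on the circle at infinity.

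If the outermost component is pseudo-Anosov, then by \eqref{eq:fdtc} it has at least two boundary prongs and rotates them nontrivially. It therefore extends to a pseudo-Anosov map of $\hat\Sigma_0$, as in \cite[Theorem~2.4]{BS}. The lifted unstable prongs at $x$ have distinct endpoints at infinity, and these provide the orbit. If the outermost component is periodic, then it extends to a periodic map of $\hat\Sigma_0$ which is a nontrivial rotation near $x$. The subsurface $\hat\Sigma_0$ is essential, though possibly an annulus. The lift acts as a nontrivial rotation of finite order on a component of its preimage, and so acts without fixed points on the nonempty limit set of that component. This proves the claim.

An orientation-preserving homeomorphism of the circle with such an orbit has no fixed points. The Lefschetz theorem for the compactified universal cover now shows that $\nn_J$ has index $1$. In particular, $\hfs(\hat h_J,\nn_J)\neq 0$.

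Now let $J=J_1\#\cdots\#J_p$, where $p\geq 2$ and each $J_i$ is prime. The closed fiber is the union of the fibers of the $J_i$ with a $p$-holed sphere $\Pi$ which contains $x$ and is fixed pointwise. Put the monodromy of each $J_i$ in Nielsen--Thurston form. By \eqref{eq:fdtc}, each component of $\partial\Pi$ then adjoins an annulus on which the map is a positive twist through less than a full turn. In the computation of Cotton-Clay \cite[\S4]{CC}, a fixed subsurface surrounded by twists of a single sign contributes a summand $H_*(\Pi)$ or $H_*(\Pi,\partial\Pi)$ to its Nielsen class. Both have dimension $p$.
\end{proof}

\subsection{Counting knots with a given zero-trace}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Suppose that $X_0(J)\cong X_0(K)$. By Lemma~\ref{lem:sqp}, the knot $J$ is strongly quasipositive and fibered. The manifold $S^3_0(J)\cong S^3_0(K)$ has $b_1=1$, so its fibration is unique up to isotopy and reversal of the base. After orienting $J$ suitably, we can therefore conjugate $\hat h_J$ to $\hat h_K$ up to isotopy, and regard $\nn_J$ as a Nielsen class of $\hat h_K$. Distinct knots give distinct classes, because the class determines the knot. Proposition~\ref{prop:weight} and Lemma~\ref{lem:dimension} now yield
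\[ \sum_J p(J)\leq\sum_J\dim\hfs(\hat h_K,\nn_J)\leq\dim\hfs(\hat h_K)=r(K). \qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:detect}]
Let $K$ be a connected sum of strongly quasipositive ffpf knots. The K\"unneth formula shows that $r$ is additive on fibered knots, so $r(K)=p(K)$. If $g(K)\geq 3$, then Theorem~\ref{thm:bound} says that $X_0(K)$ detects $K$. If $g(K)\leq 1$, then $K$ is the unknot or a trefoil, and we appeal to \cite{Gabai}.

Suppose that $g(K)=2$ and $X_0(J)\cong X_0(K)$. By Lemma~\ref{lem:sqp}, each of $J$ and $K$ is either prime or $T_{2,3}\#T_{2,3}$. If $K$ is composite, then $\hat h_K$ is isotopic to a map whose fixed set is an annulus of index zero. Proposition~\ref{prop:weight} then shows that $J$ is not prime, so $J=K$.

If $K$ is prime, then $r(K)=1$. The next-to-top coefficient of $\Delta_J=\Delta_K$ is therefore $\pm1$, and so $J$ is prime too. Since $h_K$ is freely isotopic to a map without fixed points \cite{Ni-fixed}, the only Nielsen class of $\hat h_K$ with nonzero index is $\nn_K$. Hence $\nn_J=\nn_K$, and $J=K$.

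For the last assertion, recall that nontrivial L-space knots are strongly quasipositive and ffpf \cite[Lemma~2.7]{BS}. The prime summands of a positive braid knot are positive braid knots \cite{Cromwell}. These are fibered and strongly quasipositive, and they have $r=1$ by a theorem of Cheng--Hedden \cite{CH}.
\end{proof}

\section{Traces of ffpf knots}\label{sec:examples}

This section is devoted to Theorem~\ref{thm:counter}. Our source of diffeomorphic traces is an open book version of the \emph{dualizable pattern} construction of Brakes \cite{Brakes} and Gompf--Miyazaki \cite{GM}, as developed in \cite{BM-slopes,MP}. The exchange of a satellite for a connected sum in \eqref{eq:swap} below is a familiar feature of that construction. Our task is to carry it out with control over fixed points.

\subsection{Two sections of a mapping torus}

Let $G$ be a closed surface of genus $2$, and let $v_1,v_2,v_3,v_4$ be a chain of curves in $G$. Cutting along the chain leaves a polygon $\Delta$. A neighborhood $G^\circ$ of the chain, with the monodromy
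\[ f=T_{v_2}T_{v_4}T_{v_1}T_{v_3}, \]
is the open book of $T_{2,5}$.

We first choose an arc in $G$. A point of $v_1\setminus v_2$ gives two points $q_1,q_2\in\partial\Delta$. A point of $v_3$ close to $v_4$ gives two points $q_3,q_4\in\partial\Delta$. The latter are joined by an interval of $\partial\Delta$ running along one side of $v_4$, so they are not separated by $q_1$ and $q_2$. We may thus assume that the cyclic order is $q_1,q_2,q_3,q_4$. The chord $q_2q_4$ cuts $\Delta$ into disks $\Delta_0\ni q_1$ and $\Delta_1\ni q_3$. Extend this chord across $v_1$ to a point $x_0\in\Delta_0$, and across $v_3$ to a point $x_1\in\Delta_1$. This defines an embedded arc $a\subset G$ from $x_0$ to $x_1$.

Now let $(S,\psi)$ be any open book for $S^3$ whose page has two boundary components $\partial_0$ and $\partial_1$. Remove small disks around $x_0$ and $x_1$, and glue in $S$ with $\partial_i$ at $x_i$, to get a closed surface $\hat\Sigma$. Complete $a$ to a simple closed curve $\gamma$ by an arc across $S$, and set
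\[ \hat h=T_\gamma\circ f\circ\psi. \]
For $i=0,1$, choose a point $y_i\in\Delta_i$ just outside $\partial_i$, away from the supports of these three maps.

\begin{proposition}\label{prop:sections}
Removing a small disk around $y_0$ or $y_1$ from $(\hat\Sigma,\hat h)$ gives an open book for $S^3$. The respective bindings $K$ and $J$ satisfy $X_0(K)\cong X_0(J)$.

More generally, let $B_0\cup B_1$ be the binding of the open book obtained by removing both disks. Surgery on $B_0$ with framing $n$ relative to the page turns $B_1$ into a knot $J^{(n)}\subset S^3$ such that $X_n(J^{(n)})\cong X_n(K)$.
\end{proposition}

\begin{proof}
Remove the disk around $y_i$. A loop through $y_i$ parallel to $\partial_i$ becomes a properly embedded arc, which meets $\gamma$ once and misses the supports of $f$ and $\psi$. We can therefore destabilize along it. The resulting page is $\hat\Sigma$ cut along $\partial_i$. It consists of $G^\circ$ and $S$ attached to two cuffs of a pair of pants, on which the remaining monodromy $f\circ\psi$ is the identity. This is a boundary connected sum of $(G^\circ,f)$ and $(S,\psi)$, so it is an open book for $S^3$.

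If we remove both disks, the same destabilization leaves one additional hole in the fixed pair of pants. Thus $B_0\cup B_1$ lies in $S^1\times S^2$. Page-framed surgery on either component caps it off, and so yields $S^3$. By the Property R theorem \cite{Gabai}, each $B_i$ meets some nonseparating sphere transversely in one point. Hence a $2$-handle attached to $S^1\times B^3$ along $B_i$, with any framing, cancels the $1$-handle.

Attach $2$-handles to $S^1\times B^3$ along $B_0$ and $B_1$, with framings $n$ and $0$ relative to the page. Cancelling the handle along $B_1$ identifies the result with $X_n(K)$. Cancelling the other one identifies it with a trace of $J^{(n)}$, whose framing is $n$ because of the intersection form. Finally, $J^{(0)}=J$.
\end{proof}

The basic case is the positive Hopf band, where $S$ is an annulus with core $\mu$ and $\psi=T_\mu$. Then $\hat\Sigma$ has genus $3$, and $\hat h$ equals
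\[ \varphi=T_B\circ T_A, \qquad A=v_1\cup v_3\cup\mu,\quad B=v_2\cup v_4\cup\gamma. \]
The multicurves $A$ and $B$ meet in six points: three along the chain, and one for each of the pairs $(\gamma,v_1)$, $(\gamma,v_3)$ and $(\gamma,\mu)$. Their complement consists of two disks, which we call the \emph{faces}. The face containing $y_i$ is made from $\Delta_i$ and the adjacent half of $S$, slit along $\gamma$.

\begin{lemma}\label{lem:thurston}
The map $\varphi$ is isotopic rel $\{y_0,y_1\}$ to a pseudo-Anosov map of $\hat\Sigma$ whose only fixed points are $y_0$ and $y_1$. The prongs at both points are rotated nontrivially, and $\dim\hfs(\varphi)=2$.
\end{lemma}

\begin{proof}
We use Thurston's construction \cite[\S6]{Thurston-diffeo}. It tiles $\hat\Sigma$ by flat rectangles, one for each point of $A\cap B$, with corners at $y_0$ and $y_1$. The rectangles form horizontal cylinders around the components of $A$ and vertical cylinders around those of $B$. The maps $T_A$ and $T_B$ are shears, whose fixed sets are the boundaries of the respective cylinders. The derivative of $T_BT_A$ has trace $\pm(\lambda^2-2)$, where $\lambda$ is the spectral radius of the intersection graph. This graph is connected and properly contains the $4$-cycle $\gamma,v_1,v_2,v_3$. So $\lambda>2$, and $T_BT_A$ is pseudo-Anosov.

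Let $z$ be a fixed point, so that $T_A(z)=T_B^{-1}(z)$. If $z$ is interior to a rectangle, then this common image lies on both the horizontal and the vertical circle through $z$. Any two of our curves meet at most once, so the image is $z$, which is impossible. If $z$ is interior to a side of a rectangle, then exactly one of $T_A$ and $T_B$ fixes it, which is also impossible. Thus the fixed points are $y_0$ and $y_1$.

On $H_1(\hat\Sigma)$ we have
\[ \tr\varphi=6-\sum_{c\subset A,\ c'\subset B}(c\cdot c')^2=0, \]
so the Lefschetz number is $2$. A fixed point of a pseudo-Anosov map has index $1$ if its prongs are rotated, and negative index otherwise. Both points must therefore have index $1$, and each contributes one dimension to $\hfs(\varphi)$ by \cite{CC}.
\end{proof}

\subsection{Satellite examples}

Let $E$ and $C$ be fibered knots, possibly trivial. Remove two disks from the Hopf annulus, away from $\gamma$, one on each side of $\mu$. Glue in the fiber $\Sigma_E$ on the side of $\partial_0$ and the fiber $\Sigma_C$ on the side of $\partial_1$, and let $\psi=T_\mu h_Eh_C$. The result $(S,\psi)$ is a boundary connected sum of three open books for $S^3$, so Proposition~\ref{prop:sections} applies to it.

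Since $\Sigma_E$ lies in the face containing $y_0$, the knot at $y_0$ has the form $P(C)\#E$, where $P(C)$ does not depend on $E$. Likewise, the knot at $y_1$ has the form $Q(E)\#C$. Thus
\begin{equation}\label{eq:swap}
X_0(P(C)\#E)\cong X_0(Q(E)\#C).
\end{equation}
The knots $P(C)$ and $Q(E)$ are fibered, of genus $g(C)+3$ and $g(E)+3$. The outermost component of each monodromy is the pseudo-Anosov map $\varphi$, so they are prime. Their fractional Dehn twist coefficients are nonnegative because $\varphi$ is a product of right-handed twists, and nonzero by Lemma~\ref{lem:thurston}. Both knots are therefore right-veering.

\begin{proposition}\label{prop:rank}
If $C$ is a nontrivial left-veering fibered knot, then
\[ r(P(C))=r(C) \quad\text{and}\quad r(Q(U)\#C)=r(C)+2. \]
\end{proposition}

\begin{proof}
The knot $Q(U)$ is veering, with closed monodromy $\varphi$. Lemmas~\ref{lem:dimension} and~\ref{lem:thurston} give $r(Q(U))=2$, and the second equation follows by additivity.

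The monodromy of $Q(U)\#C$ moves some arc in the fiber of $Q(U)$ strictly to the right, and some arc in $\Sigma_C$ strictly to the left. So this knot is not veering. It has the same closed monodromy $\hat h$ as the veering knot $P(C)$, and two applications of Lemma~\ref{lem:dimension} give
\[ r(P(C))=\dim\hfs(\hat h)=r(Q(U)\#C)-2=r(C). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}, parts (1) and (2)]
For (1), let $C$ be a negative torus knot of genus $g-3$. This is left-veering and ffpf, so $K=P(C)$ is an ffpf knot of genus $g$ by Proposition~\ref{prop:rank}. For each $n$, Proposition~\ref{prop:sections} provides a knot $J^{(n)}$ with the same $n$-trace as $K$.

In the page of $B_0\cup B_1$, there is an arc with both ends on $B_1$ which cuts off $\Sigma_C$ and is fixed pointwise by the monodromy. It sweeps out an annulus, bounded by two meridians of $B_1$, which cuts off the exterior of $C$. Surgery on $B_0$ takes place on the other side of this annulus, so $C$ is a connected summand of $J^{(n)}$. Since $K$ is prime and has larger genus than $C$, we conclude that $J^{(n)}\neq K$.

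For (2), let $C_0$ be the left-handed trefoil, and let $C_{j+1}$ be the mirror of $P(C_j)$. By induction, $C_j$ is a prime, left-veering ffpf knot of genus $3j+1$. We apply \eqref{eq:swap} and its mirror image alternately, starting from $C_k\#U$. After $i$ steps, where $1\leq i\leq k$, we reach the connected sum of $C_{k-i}$ or its mirror with a prime fibered knot of genus $3i$. These $k$ composite knots all have the same $0$-trace as $C_k$. They are pairwise distinct, because the $i$th has exactly one prime summand whose genus is divisible by $3$, and that genus is $3i$.
\end{proof}

\subsection{Hyperbolic examples}

To remove the essential torus from these examples, we perform Stallings twists \cite{Stallings} along a curve which is disjoint from its image under the monodromy.

\begin{proof}[Proof of Theorem~\ref{thm:counter}, part (3)]
Take $E=U$, and let $C$ be the left-handed trefoil. Write $h_C=T_{u'}^{-1}T_u^{-1}$, where $u,u'\subset\Sigma_C$ meet once. The surface $\hat\Sigma$ now has genus $4$, and $\hat h=\varphi\circ h_C$. Let $\eta\subset S$ be a band sum of parallel copies of $\mu$ and $u$, along an arc which crosses $\partial\Sigma_C$ once and avoids $\mu$, $\gamma$, $u$ and $u'$. Then $\eta$ meets each of $\gamma$ and $u'$ once, and it misses $\mu$, $u$ and the $v_i$.

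The open book $(S,\psi)$ is the boundary connected sum of the positive Hopf band and the open book of $C$. The corresponding decomposing sphere exhibits $\eta$ as the connected sum of $\mu$ and $u$. These are the cores of Hopf bands of opposite signs, so $\eta$ is an unknot with page framing $0$. Hence $(S,\psi T_\eta^m)$ is an open book for $S^3$ for every $m\in\Z$. Proposition~\ref{prop:sections} produces knots $K_m$ and $J_m$ with closed monodromy $\hat h_m=\hat h T_\eta^m$, such that
\[ X_0(K_m)\cong X_0(J_m). \]

\emph{The values of $r$.} We have $\hat h(\eta)=T_\gamma T_{u'}^{-1}(\eta)$. This curve runs parallel to $\eta$, apart from one detour around $\gamma$ and one around $u'$. Because the twists have opposite signs, one detour leaves from the right of $\eta$ and returns on its left, while the other leaves from the left and returns on the right. So $\hat h(\eta)$ can be made disjoint from $\eta$, by an isotopy avoiding $y_0$ and $y_1$. The two curves are homologically independent, since $[\eta]\neq0$, $\eta\cdot\mu=0$ and $\hat h(\eta)\cdot\mu=\pm1$.

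Place $\eta$ on a page of $K_0$, and let $Y'$ be the result of page-framed surgery on it. Any other page can be compressed in $Y'$ along $\eta$ on one side and along $\hat h(\eta)$ on the other. This gives a homologous Seifert surface of genus $2$, so $\hfkhat(Y',K_0,3)=0$ by the adjunction inequality \cite[Theorem~5.1]{OS-knot}. The surgery exact triangle \cite[\S8]{OS-knot} then shows that $r(K_m)=r(K_{m+1})$ for all $m$. The same argument applies to $J_m$, so by Proposition~\ref{prop:rank} we have
\[ r(K_m)=1 \quad\text{and}\quad r(J_m)=3. \]
Thus $K_m$ is ffpf and is not detected by its $0$-trace.

\emph{Hyperbolicity.} We claim that the curves $\hat h^k(\eta)$, for $k\in\Z$, fill $\hat\Sigma$. Otherwise the boundary of the subsurface they fill gives an invariant essential multicurve disjoint from $\eta$. Since $\hat h$ is pseudo-Anosov outside $\Sigma_C$, this multicurve lies in $\Sigma_C$. The map $h_C$ preserves no nonseparating curve, so the multicurve is $\partial\Sigma_C$. But $\eta$ meets $\partial\Sigma_C$ essentially, and the claim follows.

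Fathi \cite{Fathi} proved that when the orbit of $\eta$ under $\hat h$ fills, the map $\hat hT_\eta^m$ is pseudo-Anosov for all but finitely many $m$. For these $m$ the manifold $S^3_0(K_m)$ is hyperbolic. The $0$-surgery on a torus knot is Seifert fibered, and that on a satellite is toroidal \cite[Lemma~5.3]{BS}, so $K_m$ is hyperbolic as well.

\emph{Distinctness.} We compute in $H_1(\hat\Sigma)$, where $\eta=\mu\pm u$. Set $\epsilon=u\cdot h_C(u)=\pm1$. Since $\eta\cdot\hat h(\eta)=0$, we have $\mu\cdot\varphi(\mu)=-\epsilon$. The relation $h_C^2=h_C-1$ on $H_1(\Sigma_C)$ gives $u\cdot h_C^2(u)=\epsilon$.

Orient $\gamma$ so that $\varphi(\mu)=\mu+\gamma$. As $\gamma$ meets three components of $A$, its coefficient in $\varphi(\gamma)$ is $1-3=-2$, and so its coefficient in $\varphi^2(\mu)$ is $-1$. Hence $\mu\cdot\varphi^2(\mu)=\epsilon$, and $\eta\cdot\hat h^2(\eta)=2\epsilon$. Using $\eta\cdot\hat h(\eta)=0$ once more, we find that
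\[ \tr\hat h_m^2=\tr\hat h^2\pm4m \]
with a sign independent of $m$. The knots $K_m$ therefore have distinct Alexander polynomials.
\end{proof}

\section{Negative traces and satellite L-space knots}\label{sec:negative}

In this section we prove Theorem~\ref{thm:negative}. From now on $P$ denotes an arbitrary pattern. We will use the following results of Hanselman--Rasmussen--Watson \cite[Theorem~1.15]{HRW} and Baker--Motegi \cite[Theorems~1.17 and~7.3]{BM-twist}, which also appear in \cite[\S6.2]{BS}.

\begin{theorem}\label{thm:satellite}
Suppose that the nontrivial satellite $K=P(C)$ is an L-space knot. Then $C$ and $P(U)$ are L-space knots, the pattern $P$ is a closed braid with winding number $w\geq2$, and
\begin{equation}\label{eq:bm}
w(w-1)(2g(C)-1)<2g(P(U))-1+w.
\end{equation}
\end{theorem}

Fix such a knot $K$. Choose the companion torus to be a JSJ torus adjacent to the outermost piece of the exterior of $K$. Let $W$ be the solid torus that it bounds, and let $N$ be the exterior of $P$ in $W$.

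Since $P$ is a braid, every essential torus in $N$ is swept out by curves surrounding punctures of a meridian disk, and so separates the two components of $\partial N$. The outermost piece therefore has no further boundary components, and it equals $N$. In particular, $N$ is either hyperbolic or a cable space. Applying the same reasoning to $C$ and inducting, we see that the JSJ graph of the exterior of $K$ is a path.

\subsection{Two fibrations of the pattern}

Let $\alpha\in H^1(N)$ be the linking number with $K$, and let $\beta\in H^1(N)$ be the winding number in $W$. Both are fibered classes. The fibration of $K$ restricts to one of $N$ in the class $\alpha$, whose fiber has Euler characteristic $-x_P$, where
\[ x_P=2g(P(U))-1+w. \]
The fiber in the class $\beta$ is a $w$-times punctured meridian disk $D$.

\begin{lemma}\label{lem:cone}
The classes $\alpha$ and $\beta$ lie in the same open fibered cone of the Thurston norm of $N$.
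\end{lemma}

\begin{proof}
If $P$ is a cable, then it is a positive one, because $P(U)$ is an L-space knot and is nontrivial by \eqref{eq:bm}. Both classes are then positive on the Seifert fibers, which proves the lemma in this case.

Suppose that $N$ is hyperbolic. Let $e$ be the Euler class of the tangent planes to the fibration in the class $\alpha$, relative to the outward normal along $\partial N$. The closed cone containing $\alpha$ consists of those classes whose norm is computed by $-e$ \cite{Thurston-norm}. Since $\beta$ is fibered, it cannot lie on the boundary of that cone. It therefore suffices to prove that $e(D)=1-w$.

An open book determines a homotopy class of nowhere zero vector fields, positively transverse to the pages and positively tangent to the binding. Let $Z_P$ be such a field on $W$ for the pattern $P$ and the fibration $\alpha$. Let $Z_0$ be the corresponding field for the core of $W$. We arrange that they agree along $\partial W$ and are tangent to it. On a meridian disk of $W$, the relative Euler numbers of their normal plane fields are $e(D)+w$ and $1$, respectively.

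Fix a trivialization of $TW$ with first vector $Z_0$. It turns $Z_P$ into a map $W\to S^2$ which sends $\partial W$ to the north pole. After a small perturbation, the preimage of the south pole is a framed link $\Lambda\subset W$. Its winding number $\delta$ satisfies
\[ \pm2\delta=e(D)+w-1. \]

Now embed $W$ in $S^3$ as a $0$-framed neighborhood of any fibered knot $C'$. Extending $Z_0$ and $Z_P$ by one field transverse to the fibers of $C'$, we obtain the fields of the open books of $C'$ and $P(C')$. Choose a trivialization of $TS^3$ whose first vector is the field of $C'$. Then the field of $P(C')$ becomes a map $S^3\to S^2$, and the preimage of the south pole is again $\Lambda$.

Over $W$, the two trivializations differ by rotation about the first vector. The binding $C'$ has self-linking number $2g(C')-1$, so the degree of this rotation along the core is $\pm2g(C')$ plus a constant independent of $C'$. Linking numbers of curves in $W$ do not depend on $C'$ either. The Hopf invariant of our map is the total framing of $\Lambda$, so it has the form
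\[ H(C')=H(U)\pm2\delta\,g(C'). \]

By Theorem~\ref{thm:satellite}, the open books of $U$, $P(U)$, $C$ and $P(C)$ all support the tight contact structure. Their vector fields are therefore homotopic, and $H(U)=H(C)=0$. Since $g(C)>0$, we conclude that $\delta=0$, so $e(D)=1-w$.
\end{proof}

\subsection{Recovering the dual knot}

Fix an integer $n<0$. Let $V_K$ be the result of $n$-surgery on $P\subset W$, and let $K^*\subset V_K$ be the core of the surgery torus. Thus $S^3_n(K)$ is the union of $V_K$ and the exterior of $C$.

\begin{proposition}\label{prop:dual}
Let $K$ be a satellite L-space knot.
\begin{enumerate}
\item The JSJ graph of $S^3_n(K)$ is a path with at least two vertices. One end is $V_K$, and the other is the exterior of a companion of $K$.
\item If $J$ is another satellite L-space knot, then every homeomorphism $V_J\to V_K$ takes $J^*$ to a knot isotopic to $K^*$.
\item If $V_K$ is homeomorphic to the exterior of a knot $C'\subset S^3$, then $g(C')\geq g(K)$.
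\end{enumerate}
\end{proposition}

\begin{proof}
The pair $(\alpha,\beta)$ identifies $H_1(N)$ with $\Z^2$. It sends the meridian of $K$ to $(1,0)$ and the surgery slope to $(n,w)$. Hence $H_1(V_K)\cong\Z\oplus\Z/d\Z$, where $d=\gcd(n,w)$, and $H^1(V_K)$ is generated by the class restricting to
\[ a\alpha+b\beta,\qquad a=w/d,\quad b=-n/d. \]
Both coefficients are positive, so this class is fibered by Lemma~\ref{lem:cone}. The fibration extends over $V_K$, with $K^*$ crossing each fiber $a$ times. Since the norm is linear on the cone, the fiber $F$ of $V_K$ satisfies
\begin{equation}\label{eq:fiber}
-\chi(F)=a\,x_P+b(w-1)-a.
\end{equation}

Suppose first that $N$ is hyperbolic. By Fried's theorem \cite[Expos\'e~14]{FLP}, the fibrations in the open cone share a single pseudo-Anosov suspension flow, up to isotopy and reparametrization. Each class in the cone is positive on every closed orbit. The monodromy in the class $\alpha$ is the outermost component of the monodromy of $K$. Say that it has $k$ prongs along $K$, and that its fractional Dehn twist coefficient is $\ell/k$. Then $\ell\geq1$, because $K$ is right-veering. The flow extends over $V_K$, with $K^*$ as a closed orbit having
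\[ k-n\ell\geq2 \]
prongs. So the monodromy of $V_K$ is pseudo-Anosov, the extended flow is its suspension, and $V_K$ is hyperbolic.

The orbit $K^*$ has period $a$. Any other closed orbit $o$ in the interior of $V_K$ lies in $N$, and has period
\[ a\,\alpha(o)+b\,\beta(o)\geq a+b>a. \]
Thus $K^*$ is the unique interior orbit of least period. As $b_1(V_K)=1$, the fibration is unique up to isotopy and reversal of the base. The pseudo-Anosov representative of its monodromy is unique up to conjugation by a map isotopic to the identity \cite[Expos\'e~12]{FLP}. We have therefore described the isotopy class of $K^*$ in terms of $V_K$ alone.

Suppose instead that $P$ is the $(q,w)$-cable, where $q>0$. Then $V_K$ is Seifert fibered over a disk, with exceptional fibers of orders $w$ and $qw-n>w$. This fibration is unique, and $K^*$ is the exceptional fiber of larger order. This completes the proof of (2).

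In both cases $V_K$ has incompressible boundary. In the Seifert case its fibration extends that of $N$, so it does not match a fibration of the adjacent piece. The JSJ tori of $S^3_n(K)$ are therefore those of the exterior of $K$, which proves (1).

Under the hypothesis of (3), we have $d=1$, so $a=w$, and $F$ is a fiber surface for $C'$. Equation \eqref{eq:fiber} gives $2g(C')\geq w\,x_P\geq2x_P$. On the other hand, \eqref{eq:bm} gives
\[ 2g(K)-1=x_P+w(2g(C)-1)<x_P+\frac{x_P}{w-1}\leq2x_P. \]
Hence $g(K)\leq x_P\leq g(C')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
By \cite[Theorems~1.2 and~1.5]{BS}, we may assume that $n<0$ and that $K$ is a satellite. Suppose that $X_n(J)\cong X_n(K)$. Then $J$ is an L-space knot with $g(J)=g(K)$, by \cite[Theorem~1.3]{BS}.

The manifold $S^3_n(J)\cong S^3_n(K)$ is toroidal by Proposition~\ref{prop:dual}(1). Nonzero surgeries on torus knots are atoroidal \cite[Lemma~5.4]{BS}, and negative surgeries on right-veering hyperbolic fibered knots are hyperbolic \cite[Theorem~1.1]{Ni-exceptional}. So $J$ is a satellite as well.

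Isotope the diffeomorphism $S^3_n(J)\to S^3_n(K)$ to respect the JSJ decompositions. The preimage of $V_K$ is an end of the JSJ graph of $S^3_n(J)$. It cannot be the exterior of a companion $C'$ of $J$, because then $g(C')<g(J)=g(K)$ would contradict Proposition~\ref{prop:dual}(3). It is therefore $V_J$.

By Proposition~\ref{prop:dual}(2), a further isotopy makes the diffeomorphism take $J^*$ to $K^*$. It then restricts to an orientation-preserving diffeomorphism between the complements of $J$ and $K$, so $J=K$ by \cite{GL}.
\end{proof}

\end{document}
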